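\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\eps{\varepsilon}

\begin{document}
\title{Maximal canards near piecewise-linear folded singularities:\\ a short proof and an exact count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximal canards organise the small oscillations of slow-fast systems near a folded node. In 2016, Desroches, Guillamon, Ponce, Prohens, Rodrigues and Teruel introduced a minimal piecewise-linear (PWL) model of folded singularities, and their main result describes its maximal canards. We give a short proof of a sharp, corrected form of that result. A first integral shows that maximal canards are reversible, without the original assumption on flight times. A shift of phase then reduces their computation to the equation $\varphi-\tan\varphi=\mathrm{constant}$, or to its hyperbolic analogue. The original statement is false in three respects: the range of winding numbers, the constants in the entry points, and the claimed absence of a canard in one folded-saddle case. We correct all three and determine every maximal canard in each case that it covers.
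\end{abstract}

\section{Introduction}

\subsection{Motivations}
A \emph{maximal canard} of a slow-fast system is an orbit that connects an attracting slow manifold to a repelling one. Near a folded node these orbits separate trajectories with different numbers of small oscillations, so their number and position govern the patterns of mixed-mode oscillations \cite{SW01,W05}. In a PWL system the slow manifolds can be taken to be half-planes, and one may hope to find the connections by a short computation. We carry out such a computation for the model of Desroches \emph{et al.}~\cite{DGPPRT},
\begin{equation}\label{sys}
x'=-y+f_\delta(x),\qquad y'=\eps(p_1x+p_2z),\qquad z'=\eps p_3,
\end{equation}
where $f_\delta(x)=\max\{|x|-\delta,0\}$ and the prime denotes the derivative in the fast time $t$.

\subsection{Review of the literature on PWL maximal canards}

\subsubsection{Planar systems}
Arima, Okazaki and Nakano \cite{AON} obtained PWL canards by inserting a narrow central zone between the attracting and repelling branches of the critical manifold. Connections across this zone were later analysed by singular perturbation methods in \cite{FDKT,CFT}.

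\subsubsection{Three-dimensional systems}
Prohens and Teruel \cite{PT13} computed explicit slow manifolds in dimension three. Penalva \emph{et al.}~\cite{PDTV} solved a related connection problem with one slow variable, and Desroches and Jeffrey \cite{DJ} studied a discontinuous analogue of the folded node.

The result that concerns us is Proposition~4.1 of \cite{DGPPRT}; all our references to that paper are to its arXiv version. The only proof we know is the one in its Appendix~A. There, the flow is integrated from one switching plane to the other, and the boundary conditions are turned into an equation between a tangent and a quotient of two quadratics. The zeros and poles of both sides are located, their graphs are compared, and half of the roots are discarded as spurious.

\subsubsection{Reversibility and first integrals}
The reversing symmetry and the first integral that we use both appear in \cite{DGPPRT}, as does the idea of confining an orbit by bounding its amplitude. Starting symmetric orbits on the fixed set of a reversing symmetry is classical \cite{Dev}; for the role of reversibility at the smooth folded node, see \cite{W05,K20}. Matching values of first integrals on switching lines is a common tool for planar PWL limit cycles, see e.g.~\cite{LT}. Finally, absorbing a mixed boundary condition into a phase is a standard device of Sturm--Liouville theory.

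\subsection{Main results of the paper}

\subsubsection{A shorter proof}
Our starting point is that, on the boundary of either slow manifold, the first integral of the central zone is an increasing function of $y^2$, the same function on both sides. This forces reversibility. We may therefore start on the symmetry axis and follow half an orbit, which leaves one scalar equation. That equation is monotone on each relevant interval. No rational function has to be studied, and no assumption on flight times is needed.

\subsubsection{A corrected statement}
Proposition~4.1 of \cite{DGPPRT} cannot be proved as printed, because three of its assertions are false. Its qualitative conclusions for $p_1>0$ are right: maximal canards are reversible, a folded node has one for each winding number up to a bound, and a folded saddle has exactly one. Proposition~\ref{main} proves these conclusions and replaces each false assertion by the correct one, for the same parameters and to at least the same order in $\eps$.

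\subsection{Outline of the paper}
Section~\ref{local} sets up the problem and states the result. Section~\ref{compare} compares it with the original statement. After a brief conclusion, Appendix~A gives the complete proof, which uses no result of \cite{DGPPRT}.

\section{Three-dimensional PWL slow-fast systems: maximal canards}\label{local}

\subsection{General setting}
Throughout, $p_1$, $p_2$ and $p_3>0$ are fixed, $\delta=\pi\sqrt\eps$, and $4\eps p_1<1$. We write
\[
u=\eps(p_1x+p_2z),\qquad \kappa=\eps^2p_2p_3,\qquad \lambda=\tfrac12\bigl(1+\sqrt{1-4\eps p_1}\bigr),
\]
so that $\lambda>1/2$ and
\begin{equation}\label{lam}
\lambda^2+\eps p_1=\lambda .
\end{equation}
The map $R(x,y,z)=(-x,y,-z)$ reverses the flow: if $\gamma(t)$ solves \eqref{sys}, so does $R\gamma(-t)$.

By \eqref{lam}, the function $G=\lambda(y+\delta)-\lambda^2x+\eps p_2z+\kappa/\lambda$ satisfies $G'=\lambda G$ for $x\ge\delta$. The repelling and attracting slow manifolds of \cite{DGPPRT} are the locally invariant half-planes $S^R_\eps=\{x>\delta,\ G=0\}$ and $S^A_\eps=R(S^R_\eps)$. Again by \eqref{lam}, their boundaries are the lines
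\begin{equation}\label{lines}
L^A_\eps=\{x=-\delta,\ u=\lambda y+\kappa/\lambda\},\qquad
L^R_\eps=\{x=\delta,\ u=-(\lambda y+\kappa/\lambda)\}.
\end{equation}
As in conditions (i) and (ii) of \cite[Appendix~A]{DGPPRT}, a \emph{maximal canard} is an orbit arc from an entry point $\mathbf p\in L^A_\eps$ to an exit point $\mathbf q\in L^R_\eps$, with $|x|<\delta$ at all intermediate times. Its duration is its \emph{flight time}. It is \emph{reversible} if $\mathbf q=R(\mathbf p)$.

In the central zone $|x|\le\delta$, system \eqref{sys} gives
\begin{equation}\label{central}
x'=-y,\qquad y'=u,\qquad u'=\kappa-\eps p_1y .
\end{equation}
For $p_1\ne0$ we put $\omega=\sqrt{\eps|p_1|}$. If also $p_2\neq0$, we put
\begin{equation}\label{const}
c=-\frac{\eps p_2p_3}{p_1},\qquad \mu=\frac{|p_1|^{3/2}}{|p_2p_3|},\qquad\text{so that}\qquad \frac{\omega\delta}{|c|}=\pi\mu .
\end{equation}
When $p_1>0$, the vector $(y+c,u/\omega)$ rotates with angular speed $\omega$. Orbits then wind around the axis $\{y=-c,\ u=0\}$, which for $p_2<0$ is called the \emph{weak canard} $\gamma_w$, and $\mu$ is the maximal winding number of \cite{DGPPRT}.

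\subsection{Primary and secondary maximal canards}

\begin{proposition}\label{main}
Fix $p_1$, $p_2$ and $p_3>0$, and let $\delta=\pi\sqrt\eps$. For all sufficiently small $\eps>0$, system \eqref{sys} has the following properties.
\begin{itemize}
\item[a)] If $p_2\ne0$, every maximal canard is reversible, and no two have the same flight time.

\item[b)] If $p_1>0$ and $p_2<0$, there is one maximal canard $\gamma_k$ for each integer $k$ with $0\le k<\mu-1$, and there are no others. The canard $\gamma_k$ makes exactly $k$ complete turns around $\gamma_w$. Its entry point $(-\delta,y_k,z_k)$ satisfies
\begin{equation}\label{entry}
\begin{aligned}
y_k&=-\Bigl(\vartheta_k\frac{p_2p_3}{\sqrt{p_1}}+\pi p_1\Bigr)\eps^{3/2}+O(\eps^{5/2}),\\
z_k&=-\vartheta_k\frac{p_3}{\sqrt{p_1}}\sqrt\eps+p_3\eps+O(\eps^2),
\end{aligned}
\end{equation}
where $\vartheta_k$ is the root of $\vartheta-\tan\vartheta=\pi\mu$ in $\bigl((k+\frac12)\pi,(k+1)\pi\bigr)$.

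\item[c)] If $p_1>0$ and $p_2>0$, there is exactly one maximal canard $\gamma_0$. It makes less than half a turn. Its entry point satisfies \eqref{entry} with $k=0$, where $\vartheta_0$ is now the root of $\vartheta-\tan\vartheta=-\pi\mu$ in $(0,\pi/2)$.

\item[d)] If $p_1<0$, there is no maximal canard for $p_2\le0$, and exactly one for $p_2>0$.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix~A.
\end{proof}

\begin{rem}
In \cite{DGPPRT}, reversibility is asserted for every $p_2$, under the assumption that flight times are distinct. Statement (a) contains that assertion. Indeed, for $p_2=0$ translations in $z$ preserve \eqref{sys} and \eqref{lines}, so the assumption holds only if there is no maximal canard at all.
\end{rem}

\section{Comparison with the original statement}\label{compare}
Proposition~\ref{main} contradicts \cite[Proposition~4.1]{DGPPRT} at three points. For each of them we give a check that does not depend on our proof.

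\subsection{Folded node: the number of canards}
The range stated in \cite{DGPPRT} is $0\le k\le\lfloor\mu\rfloor$. By (b), the last value never occurs, and when $\mu$ is an integer neither does the one before it. For a direct check, take $(p_1,p_2,p_3)=(1,-1,1/5)$, so that $\mu=5$. The formula of \cite{DGPPRT} itself gives $y_5=\frac{\pi}{10}\eps^{3/2}+O(\eps^2)>0$. Thus $x'<0$ at the proposed entry point, and the orbit moves away from the central zone. The corrected range is non-empty exactly when $\mu>1$, which is the folded-node condition of \cite[Section~4.4]{DGPPRT}.

\subsection{Folded node and folded saddle: the entry points}
The expansions in \cite{DGPPRT} have $(k+\frac12)\pi$ in place of $\vartheta_k$, with an error $O(\eps)$ in $z_k$. A reversible canard with such an entry point would have flight time $-2z_k/(\eps p_3)$, and so would rotate through the angle $(2k+1)\pi+O(\sqrt\eps)$. The rotating vector $(y+c,u/\omega)$ has length $O(\eps)$, so the values of $y+c$ at the two ends would add up to $O(\eps^{3/2})$. But both values are $c+O(\eps^{3/2})$, and $c$ is of exact order $\eps$. This is a contradiction.

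The original constants are the limits of the correct ones as $\mu\to\infty$. Indeed, the equations for $\vartheta_k$ give
\[
0<\vartheta_k-(k+\tfrac12)\pi<\frac1{\pi(\mu-k-1)}\ \text{ in case (b)},\qquad
0<\frac\pi2-\vartheta_0<\frac1{\pi\mu}\ \text{ in case (c)}.
\]
The original $y_k$ also contains a term $-p_2p_3\eps^2$. It is cancelled by the contribution of the term $p_3\eps$ of $z_k$.

\subsection{Folded saddle without rotation}
The original statement excludes maximal canards whenever $p_1<0$. By (d), this is true only for $p_2\le0$. For $p_2>0$, the expressions given for $\sinh$ and $\cosh$ in \cite[Appendix~A]{DGPPRT} satisfy $\cosh^2-\sinh^2=-1$, so the argument there fails. The canard that we find agrees with the singular phase portraits of \cite[Section~4.4]{DGPPRT}, where a folded saddle has a true canard for either sign of $p_1$.

\section{Conclusion}
The maximal canards of the minimal PWL model are determined by one first integral and one scalar equation. The first gives their symmetry, and the second gives their number, position and winding. For small $\eps$ a folded node has exactly $\lceil\mu\rceil-1$ maximal canards, and a folded saddle with $p_1\ne0$ has exactly one. As in \cite{DGPPRT}, these counts concern connections that cross the central zone in a single passage. We have not studied connections that leave the zone and return to it.

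\appendix
\section*{Appendix A}
\setcounter{section}{1}
\setcounter{equation}{0}
We prove Proposition~\ref{main}. A maximal canard starts at $x=-\delta$, ends at $x=\delta$, and lies between these planes. Hence
\begin{equation}\label{sign}
x'=-y\ge0\quad\text{at both ends.}
\end{equation}

\subsection*{Reversibility: statement (a)}
By \eqref{central}, the quantity $E=u^2+\eps p_1y^2-2\kappa y$ is constant along orbits in the central zone. On both lines \eqref{lines} we have $u^2=(\lambda y+\kappa/\lambda)^2$, so \eqref{lam} gives
\[
E=\lambda y^2+\kappa^2/\lambda^2\qquad\text{on }L^A_\eps\cup L^R_\eps .
\]
The two ends of a maximal canard therefore have the same $y^2$ and, by \eqref{sign}, the same $y$. By \eqref{lines} they have opposite values of $x$ and of $u$, hence also of $z$ when $p_2\ne0$. Thus $\mathbf q=R(\mathbf p)$. If the flight time is $2T$, then $z=-\eps p_3T$ at $\mathbf p$, and this determines $\mathbf p\in L^A_\eps$. This proves (a).

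Parametrise the canard $\gamma$ by $t\in[-T,T]$. The solutions $\gamma(t)$ and $R\gamma(-t)$ agree at $t=T$, so they coincide, and $x(0)=z(0)=0$. Conversely, every solution of the central linear system with $x(0)=z(0)=0$ has this symmetry. So, for $p_2\ne0$, maximal canards correspond exactly to solutions of the central linear system, together with times $T>0$, such that
\begin{equation}\label{half}
x(0)=z(0)=0,\qquad \gamma(T)\in L^R_\eps,\qquad |x(t)|<\delta\ \text{ for }0\le t<T .
\end{equation}
From now on we write $s=\omega t$ and $\theta=\omega T>0$.

\subsection*{The connection equation for $p_1>0$, $p_2\neq0$}
The solutions with $x(0)=z(0)=0$ are
\[
x=\frac c\omega(s-a\sin s),\qquad y=-c(1-a\cos s),\qquad u=-c\,\omega a\sin s,\qquad z=\eps p_3t,
\]
with $a\in\mathbb R$. Here $1/2<\lambda<1$ and $\omega^2=\lambda(1-\lambda)$, so there is $\alpha\in(0,\pi/4)$ with
\[
\lambda=\cos^2\alpha,\qquad \omega=\sin\alpha\cos\alpha .
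\]
Put $\varphi=\theta+\alpha$. Since $\kappa/\lambda=(\lambda-1)c$, the condition $u+\lambda y+\kappa/\lambda=0$ at time $T$ reads $a(\lambda\cos\theta-\omega\sin\theta)=1$, that is,
\begin{equation}\label{amp}
a\cos\alpha\cos\varphi=1 .
\end{equation}
This determines $a$. Expanding the sine and cosine of $\theta=\varphi-\alpha$, we get
\begin{equation}\label{speed}
a\sin\theta=\tan\varphi-\tan\alpha,\qquad x'(T)=c(1-a\cos\theta)=-c\tan\alpha\tan\varphi .
\end{equation}
The other condition defining $L^R_\eps$, namely $x(T)=\delta$, now becomes
\begin{equation}\label{conn}
g(\varphi)-g(\alpha)=\frac{\omega\delta}{c},\qquad\text{where } g(\varphi)=\varphi-\tan\varphi .
\end{equation}
As $g'=-\tan^2$, the function $g$ is strictly decreasing between consecutive poles. Moreover $\alpha=\omega+O(\eps^{3/2})$, so $g(\alpha)$ is negative and $O(\eps^{3/2})$. It remains to decide which roots $\varphi>\alpha$ of \eqref{conn} satisfy the last condition in \eqref{half}.

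\subsection*{Folded node: statement (b)}
Here $c>0$, and the right-hand side of \eqref{conn} is $\pi\mu$. By \eqref{sign} and \eqref{speed} we need $\tan\varphi\le0$, that is,
\[
(k+\tfrac12)\pi<\varphi\le(k+1)\pi\qquad\text{for some integer }k\ge0 .
\]
On this interval $g$ decreases from $+\infty$ to $(k+1)\pi$. So the interval contains one root if $(k+1)\pi\le\pi\mu+g(\alpha)$, and none otherwise. Since $g(\alpha)$ is negative and tends to $0$, for small $\eps$ this inequality is equivalent to $k+1<\mu$.

Take such a root, and note that $k\pi<\theta<(k+1)\pi$. We must show that $X(s)=s-a\sin s$ satisfies $|X|<\pi\mu$ on $[0,\theta)$.

By \eqref{amp}, $a$ has the sign $(-1)^{k+1}$, so $d^2X/ds^2=a\sin s<0$ on $(k\pi,\theta]$. By \eqref{speed}, $dX/ds\ge0$ at $\theta$. Hence $X$ increases strictly on $[k\pi,\theta]$, from $k\pi$ to $\pi\mu$.

On $[0,k\pi]$ we have $|X|\le k\pi+|a|$. Put $\tau=-\tan\varphi\ge0$. Then \eqref{conn} gives
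\[
\pi\mu=\varphi+\tau-g(\alpha)>k\pi+\frac\pi2+\tau .
\]
In particular $1+\tau<\pi\mu$. Take $\eps$ so small that $\pi\mu(\sec\alpha-1)\le1/2$. Then \eqref{amp} gives
\[
|a|=\sqrt{1+\tau^2}\,\sec\alpha\le(1+\tau)\sec\alpha\le\frac32+\tau<\frac\pi2+\tau .
\]
Thus $k\pi+|a|<\pi\mu$, and the root defines a maximal canard $\gamma_k$. It rotates through the angle $2\theta\in(2k\pi,2(k+1)\pi)$, so it makes exactly $k$ complete turns.

\subsection*{Folded saddle: statement (c)}
Here $c<0$, and the right-hand side of \eqref{conn} is $-\pi\mu$. A maximal canard must have $\theta<\pi$: otherwise $s=\theta-2\pi$ lies in $[-\theta,\theta]$, and there $x=\delta+2\pi|c|/\omega>\delta$. So $\alpha<\varphi<\pi+\alpha$. Equation \eqref{conn} gives $\tan\varphi-\tan\alpha=\theta+\pi\mu>0$, which leaves only $\alpha<\varphi<\pi/2$.

On this interval $g(\varphi)-g(\alpha)$ decreases from $0$ to $-\infty$, so there is exactly one root. For this root $a>0$. The velocity $x'=|c|(a\cos s-1)$ therefore decreases on $[0,\theta]$, and it is positive at $\theta$ by \eqref{speed}. Hence $x$ increases from $0$ to $\delta$, and \eqref{half} holds. The angle of rotation is $2\theta<\pi$.

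\subsection*{The entry points in (b) and (c)}
In both cases $g(\varphi)=g(\vartheta_k)+O(\eps^{3/2})$, where $\varphi$ and $\vartheta_k$ lie on the same branch of $g$ and $g'(\vartheta_k)\ne0$. Hence $\varphi=\vartheta_k+O(\eps^{3/2})$ and $\theta=\vartheta_k-\omega+O(\eps^{3/2})$. By \eqref{lines}, the entry point is given exactly by
\[
z_k=-\frac{\eps p_3\theta}{\omega},\qquad \lambda y_k=\eps(p_2z_k-p_1\delta)-\frac\kappa\lambda .
\]
Substituting the expansion of $\theta$ and $\lambda=1+O(\eps)$ yields \eqref{entry}.

\subsection*{No rotation: statement (d)}
Let $p_1<0$, and suppose first that $p_2\le0$, so that $\kappa\le0$. At the entry point of a maximal canard, \eqref{sign} and \eqref{lines} give values $\bar y\le0$ and $\bar u\le0$ of $y$ and $u$. A time $r\geq0$ later,
\[
y=\bar y\cosh\omega r+\frac{\bar u}{\omega}\sinh\omega r+\frac{\kappa}{\omega^2}(\cosh\omega r-1).
\]
So $y\le0$ and $u=y'\le0$ along the whole arc. The exit condition $u+\lambda y+\kappa/\lambda=0$ then forces $y=0$ at the exit. Being non-positive and non-increasing, $y$ vanishes identically. Thus $x$ is constant, a contradiction.

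Now suppose that $p_2>0$, so that $c>0$. Since $\lambda>1$ and $\omega^2=\lambda(\lambda-1)$, we can write $\lambda=\cosh^2\alpha$ and $\omega=\sinh\alpha\cosh\alpha$ with $\alpha>0$. The solutions with $x(0)=z(0)=0$ have
\[
x=\frac c\omega(s-a\sinh s),\qquad y=-c(1-a\cosh s),\qquad u=c\,\omega a\sinh s .
\]
They lie on $L^R_\eps$ at time $T$ if and only if $a(\lambda\cosh\theta+\omega\sinh\theta)=1$ and $\theta-a\sinh\theta=\pi\mu$. With $\varphi=\theta+\alpha$, these conditions become
\[
a\cosh\alpha\cosh\varphi=1,\qquad \varphi-\tanh\varphi=\alpha-\tanh\alpha+\pi\mu .
\]
The function $\varphi-\tanh\varphi$ increases strictly to $+\infty$, so there is exactly one root $\varphi>\alpha$. For $0\le s\le\theta$ we have $a\cosh s<a\cosh\varphi<1$, hence $x'>0$. So \eqref{half} holds, and there is exactly one maximal canard. \qed

\end{document}
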